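\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[$L^1$ generation for degenerate Fokker-Planck operators]
{$L^1$ semigroup generation for L\'evy driven SDEs without ellipticity}
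\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47D06, 47D07, 47G20, 35Q84, 60H10, 60G51}
\keywords{Semigroup generation, degenerate non-local operators,
Fokker-Planck equation, commutator estimates, non-explosion}

\begin{abstract}
We determine when the Fokker-Planck operator of a L\'evy driven SDE with locally Lipschitz coefficients generates a semigroup on $L^1$. If the operator maps test functions into $L^1$ at all, then its closure is a generator exactly when the SDE is non-explosive from almost every starting point. The diffusion may degenerate or vanish, the L\'evy measure is arbitrary, and there is no growth condition. This removes the elliptic regularity assumption from a theorem of Chen and Jakobsen, and we also identify a condition on the large jumps which that theorem needs. A second generation result covers Sobolev drift and diffusion coefficients. The main step is a regularity result: bounded distributional solutions of the degenerate adjoint equation have locally finite energy.
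\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a necessary and sufficient condition for $L^1$ generation by the Fokker-Planck (FP) operator of the SDE
\begin{align}\label{sde}
dY_t=&\ b(Y_{t-})\,dt+\sigma(Y_{t-})\,dB_t\\
&+\int_{|z|<1}p(Y_{t-},z)\,\tilde N(dz,dt)+\int_{|z|\ge1}p(Y_{t-},z)\,N(dz,dt).\notag
\end{align}
Here $b:\Rd\to\Rd$, $\sigma:\Rd\to\R^{d\times n}$, and $p:\Rd\times\R^l\to\Rd$. The noise consists of a Brownian motion $B_t$ and an independent Poisson random measure $N$ with intensity $\nu(dz)dt$ and compensated measure $\tilde N$. Since $l$ is arbitrary, several independent Poisson measures can be merged into one. With $a:=\sigma\sigma^T$, the generator of \eqref{sde} is
\begin{align}\label{Lstar}
L^*f(x)=&\ b(x)\cdot Df(x)+\tfrac12\tr\big(a(x)D^2f(x)\big)\\
&+\int\big[f(x+p(x,z))-f(x)-1_{|z|<1}\,p(x,z)\cdot Df(x)\big]\nu(dz).\notag
\end{align}
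The FP operator $L$ has domain $C_c^\infty(\Rd)$, and $Lu$ is the distribution given by
\begin{equation}\label{dual}
\langle Lu,\varphi\rangle=\int u\,L^*\varphi\,dx,\qquad \varphi\in C_c^\infty(\Rd).
\end{equation}
A density of $Y_t$ formally solves $\partial_tu=Lu$.

Chen and Jakobsen \cite[Theorem 2.2]{CJ} gave an $L^1$ generation theorem for the closure of $L$ with a general L\'evy measure. In their theorem the drift is $C^1$, the diffusion and small jump coefficients are $C^2$, and all three are globally Lipschitz. They also make an elliptic regularity assumption, called (E): with the large jumps removed, $f,L^*f\in L^\infty$ should imply $f\in W^{2,s}_{\rm loc}$ for some $s>d$. They verify (E) when $a$ is uniformly elliptic and the jumps satisfy further conditions, and they single out ellipticity as the main restriction of their result. It leaves out pure jump equations, kinetic equations, and geometric Brownian motion.

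{\em Our main result is that for locally Lipschitz coefficients, whenever $L$ maps $C_c^\infty(\Rd)$ into $L^1(\Rd)$, its closure generates a strongly continuous contraction semigroup on $L^1(\Rd)$ if and only if \eqref{sde} is non-explosive from almost every starting point.}

The FP equation then has a unique mild solution for every initial datum in $L^1$, and we show that this solution is the density of $Y_t$ when the datum is the density of $Y_0$. We also prove generation for $b\in W^{1,1}_{\rm loc}$ and $\sigma\in W^{1,2}_{\rm loc}$, under a one-sided local bound and a Lyapunov condition.

Under the smoothness and growth assumptions of \cite{CJ}, with (E) deleted, the criterion takes a simple form. Generation holds if and only if the jumps put no mass on Lebesgue null sets. This condition does not appear in \cite{CJ}, but it is needed even in the uniformly elliptic case, see Remark \ref{rem counter}.

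As in \cite{CJ}, we use the Lumer-Phillips theorem, regard the large jumps as a bounded perturbation, and exploit that sufficiently small jumps are invertible. The difficulty is to show that a bounded distributional solution of $L^*f=\lambda f$ vanishes. In \cite{CJ} this follows from (E) and Bony's maximum principle \cite{Bony}. Without ellipticity no such regularity is available, since a function with $f,L^*f\in L^\infty$ can be discontinuous.

Our substitute for (E) is that such a function always has locally finite energy. We mollify at scale $\eps$, as DiPerna and Lions \cite{DL} do, and derive an exact commutator formula in which diffusion and jumps enter in the same way. With only one derivative on the coefficients, a direct estimate of the commutator is of order $\eps^{-1}$. However, the worst term is controlled {\em linearly} by the energy norms at the finer scales $2^{-i}\eps$, while the energy at scale $\eps$ is {\em quadratic}. This gives a bound independent of $\eps$. A truncation argument of Stampacchia type then replaces Bony's principle. To reach the exact non-explosion criterion, we compare $f$ with Feynman-Kac functionals of \eqref{sde}.

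We turn to related work. For uniformly elliptic operators, generation is also proved in \cite{CJN} (no jumps), and it follows from the heat kernel estimates of \cite{CHXZ} for jumps dominated by stable ones. For locally elliptic diffusions with a symmetrizing or infinitesimally invariant measure, the link between conservativeness and the core property in $L^1$ goes back to Davies \cite{Davies} and Stannat \cite{Stannat}. Our main theorem is a counterpart of their results for degenerate operators with jumps.

For degenerate diffusions there is a large theory of well-posedness of the FP equation, see \cite{Figalli,LL,Trevisan} and recently \cite{LiMu}. Closest to our method are Le Bris and Lions \cite{LL}. They take $\sigma\in W^{1,2}_{\rm loc}$, require Sobolev regularity of the corrected drift $b-\frac12\dv a$, and prove uniqueness among solutions that are assumed to have finite energy. Trevisan \cite{Trevisan} needs no energy assumption in the degenerate case, but uses two Sobolev derivatives of $a$. These works allow time dependent coefficients, and \cite{LiMu} allows rougher drifts, so they are not contained in our results. They do not treat jumps.

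For degenerate equations with jumps, Zhang \cite{Zhang} constructs generalized flows and solves FP equations with Sobolev drift and Lipschitz noise coefficients, when the jump coefficient has a small Lipschitz constant. De Le\'on-Contreras, Gy\"ongy, and Wu \cite{DGW} solve Kolmogorov equations in Sobolev spaces for bounded coefficients with two or three derivatives and globally invertible jumps. Davie, Germ, and Gy\"ongy \cite{DGG} obtain $L^s$ densities, $s\ge2$, for Lipschitz coefficients and invertible jumps. These results do not give uniqueness for the adjoint equation among merely bounded functions, which is what generation by the closure of $L$ amounts to. Two of our computations have precedents there. The cancellation in the kernel $s_\eps$ of Section \ref{sec energy} is that of the synchronous coupling, as used in \cite{KX,DGG}. The expressions in Lemma \ref{lem semi} are familiar from the Jacobian of a stochastic flow \cite[Section 3]{Zhang}.

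\subsection*{Outline}
The assumptions and results are in Section \ref{sec results}. In Section \ref{sec proof} we derive generation from four propositions. Section \ref{sec L1} concerns the mapping properties of $L$, and Section \ref{sec diss} dissipativity and comparison. The energy estimate is proved in Section \ref{sec energy}, and the connection to the SDE in Section \ref{sec FK}.

\subsection*{Notation}
We write $\norm{\cdot}_s$ for the norm of $L^s=L^s(\Rd)$, $B_R$ for the open ball of radius $R$ about the origin, and $\sigma_1,\dots,\sigma_n$ for the columns of $\sigma$. Derivatives are taken in $x$, and functions are real valued and Borel. We fix an even function $0\le\rho\in C_c^\infty(B_1)$ with integral one, and put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $f_\eps=\rho_\eps*f$. Convergence is called {\em bounded} if it holds a.e.\ and the functions are uniformly bounded.

\section{Semigroup generation}\label{sec results}

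Our basic assumptions are the following.
\begin{itemize}
\item[\bf(A1)] $b$ and $\sigma$ are locally Lipschitz.
\item[\bf(A2)] $p$ is Borel, and for each $R>0$ there is $K_R$ such that
\[
|p(x,z)|\le K_R|z|,\qquad |p(x,z)-p(y,z)|\le K_R|z||x-y|
\]
for $x,y\in B_R$ and $|z|<1$.
\item[\bf(A3)] $\nu\ge0$, $\nu(\{0\})=0$, and $\int(1\wedge|z|^2)\,\nu(dz)<\infty$.
\end{itemize}
Under (A1)--(A3), truncation and interlacing (cf.\ \cite[Chapter 6]{App}) give a unique solution of \eqref{sde} up to the explosion time
\[
\tau:=\lim_{M\to\infty}\tau_M,\qquad \tau_M:=\inf\{t\ge0:|Y_t|>M\}.
\]
We write $\PP_x$ and $\E_x$ when $Y_0=x$. The question of generation only makes sense when $L$ is well-defined as an operator in $L^1$:
\begin{itemize}
\item[\bf(W)] $Lu\in L^1(\Rd)$ for every $u\in C_c^\infty(\Rd)$.
\end{itemize}

\begin{thm}[Semigroup generation]\label{thm main}
Assume (A1)--(A3) and (W). The closure of $L$ generates a strongly continuous semigroup $P_t$ on $L^1(\Rd)$ if and only if
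\begin{equation}\label{nonexp}
\PP_x(\tau=\infty)=1\qquad\text{for a.e. }x\in\Rd.
\end{equation}
In that case each $P_t$ is a positive contraction which preserves integrals, and if $Y_0$ is independent of the noise and has density $u_0$, then $Y_t$ has density $P_tu_0$.
\end{thm}

For rougher coefficients we use the following assumptions.
\begin{itemize}
\item[\bf(A1')] $b\in W^{1,1}_{\rm loc}$ and $\sigma\in W^{1,2}_{\rm loc}$.
\item[\bf(S)] At least one of the distributions
\begin{align*}
\kappa_1&:=-\dv b+\tfrac12\textstyle\sum_{i,j}\partial_i\partial_ja_{ij},\\
\kappa_2&:=-\dv b+\tfrac12\textstyle\sum_{j}\big[(\dv\sigma_j)^2+\tr\big((D\sigma_j)^2\big)\big]
\end{align*}
is locally bounded from above.
\item[\bf(V)] There are $\lambda>0$ and $0\le V\in C^2(\Rd)$ with $V(x)\to\infty$ as $|x|\to\infty$ and $L_1^*V\le\lambda V$ a.e. Here $L_1^*$ is \eqref{Lstar} with $\nu$ restricted to $\{|z|<1\}$.
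\end{itemize}
Note that (A1) implies (A1') and (S). Condition (V) is Khasminskii's condition for the equation without large jumps. It holds with $V=1+|x|^2$ if
\begin{equation}\label{growth}
2x\cdot b(x)+\tr a(x)+\int_{|z|<1}|p(x,z)|^2\nu(dz)\le C(1+|x|^2).
\end{equation}

\begin{thm}[Sobolev coefficients]\label{thm sob}
Assume (A1'), (A2), (A3), (W), (S), and (V). Then the closure of $L$ generates a strongly continuous semigroup of positive, integral preserving contractions on $L^1(\Rd)$.
\end{thm}

Next we explain how to check (W). Consider the conditions
\begin{itemize}
\item[\bf(N)] For every Lebesgue null Borel set $E\subset\Rd$, the set $\{(x,z):x+p(x,z)\in E\}$ is $dx\otimes\nu$-null.
\item[\bf(R)] $\sum_{i,j}\partial_i\partial_ja_{ij}\in L^1_{\rm loc}$. Moreover, either $\int_{|z|<1}|z|\,\nu(dz)<\infty$, or for each $R>0$,
\[
\norm{\dv p(\cdot,z)}_{W^{1,1}(B_R)}\le C_R|z|\qquad\text{for $\nu$-a.e. }|z|<1.
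\]
\end{itemize}

\begin{thm}[Well-definedness]\label{thm W}
Assume (A1'), (A2), and (A3).
\begin{itemize}
\item[(a)] (W) implies (N).
\item[(b)] (N) and (R) together imply (W).
\end{itemize}
\end{thm}

Theorems \ref{thm sob} and \ref{thm W} immediately give:

\begin{cor}\label{cor CJ}
Assume (A1)--(A3), (R), and \eqref{growth}. Then $L$ is an operator in $L^1(\Rd)$ whose closure generates a strongly continuous contraction semigroup if and only if (N) holds.
\end{cor}

The hypotheses (H1)--(H3) of \cite{CJ} consist of (A3) and the following: $b\in C^1$ and $\sigma\in C^2$ have bounded first derivatives, $p$ is $C^1$ in $x$, and for $\nu$-a.e.\ $|z|<1$ it is $C^2$ in $x$ with $|p|\le K(1+|x|)|z|$, $|Dp|\le K|z|$, and $|D^2p|\le C_R|z|$ on $B_R$. After a change of $p$ on a $\nu$-null set, they imply the assumptions of Corollary \ref{cor CJ}. Thus (E) is not needed.

The regularity result that takes the place of (E) is as follows. Given $f\in L^\infty$ and $g\in L^1_{\rm loc}$, we say that $L^*f=g$ {\em weakly} if $\int fLu=\int gu$ for all $u\in C_c^\infty(\Rd)$.

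\begin{thm}[Energy regularity]\label{thm energy}
Assume (A1'), (A2), (A3), and (W). Let $f\in L^\infty$, $g\in L^1_{\rm loc}$, and $L^*f=g$ weakly. Then the distributions $\sigma_j\cdot Df:=\dv(\sigma_jf)-f\dv\sigma_j$ belong to $L^2_{\rm loc}$, and
\[
\int_{B_R}\int|f(x+p(x,z))-f(x)|^2\,\nu(dz)\,dx<\infty\qquad\text{for all }R>0.
\]
\end{thm}

\begin{rem}\label{rem counter}
Condition (N) must be added to Theorem 2.2 and Proposition 3.2(c) of \cite{CJ} (we refer to the arXiv version). Take $d=1$, $b=0$, $\sigma=1$, $p(x,z)=xz$, and $\nu=\delta_{-1}$. Then (H1)--(H3) and (E) hold, but
\[
Lu=\tfrac12u''-u+\Big(\int u\,dx\Big)\delta_0
\]
is not in $L^1$ unless $\int u=0$. The proof in \cite{CJ} lets the large jump part of $L^*$ act on $L^\infty$. Without (N), that operator does not respect equality almost everywhere.
\end{rem}

\begin{rem}
{\bf(a)} Condition (N) does not require invertible jumps. By the area formula, it holds if $p(\cdot,z)$ is locally Lipschitz and $\det(1_d+Dp)\ne0$ for $dx\otimes\nu$-a.e.\ $(x,z)$. For $d=1$ it always holds if $p=x(e^z-1)$, and for $p=xz$ it means $\nu(\{-1\})=0$.

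{\bf(b)} Condition (R) allows coefficients without second derivatives. By \eqref{null} below, it holds for instance for all locally Lipschitz, divergence free fields $\sigma_j$ and $p(\cdot,z)$.

{\bf(c)} Condition (S) cannot be deleted from Theorem \ref{thm sob}. Let $d=1$, $\sigma=p=0$, and $b(x)=-\sign(x)\sqrt{|x|}$. The other assumptions hold, but $f=\exp(-2\lambda\sqrt{|x|})$ annihilates the range of $\lambda-L$ for each $\lambda>0$.
\end{rem}

\section{Properties of $L$ and proof of generation}\label{sec proof}

From now on (A1'), (A2), and (A3) are always in force. For $0<r\le1$ we put $\Lambda_r:=\nu(\{|z|\ge r\})$ and split $L^*=L_r^*+J_r^*$, where
\begin{align*}
L_r^*f&=b_r\cdot Df+\tfrac12\tr(aD^2f)+\int_{|z|<r}[f(x+p)-f(x)-p\cdot Df(x)]\,\nu(dz),\\
J_r^*f&=\int_{|z|\ge r}[f(x+p)-f(x)]\,\nu(dz),\qquad b_r:=b-\int_{r\le|z|<1}p(\cdot,z)\,\nu(dz).
\end{align*}
The field $b_r-b$ is locally Lipschitz. Duality as in \eqref{dual} gives $L=L_r+J_r$.

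\begin{prop}\label{prop J}
Assume (N). For $u\in L^1$, the image of the measure $u(x)dx\otimes1_{|z|\ge r}\nu(dz)$ under $(x,z)\mapsto x+p(x,z)$ has a density $Q_ru$. The operator $Q_r$ is positive and bounded on $L^1$, $J_r=Q_r-\Lambda_r$, and the adjoint of $J_r$ on $L^\infty$ is $J_r^*$.
\end{prop}

By this result and Theorem \ref{thm W}(a), condition (W) implies $L_ru\in L^1$ for $u\in C_c^\infty$. By (A2), $L_ru$ has compact support. Hence $\int\varphi L_ru=\int uL_r^*\varphi$ for all $\varphi\in C^2(\Rd)$, and $\int L_ru=\int Lu=0$.

\begin{prop}[Dissipativity]\label{prop diss}
Assume (W). For $\lambda>0$ and $u\in C_c^\infty(\Rd)$,
\[
\lambda\norm{u^+}_1\le\norm{(\lambda u-Lu)^+}_1\qquad\text{and}\qquad \lambda\norm{u}_1\le\norm{\lambda u-Lu}_1.
\]
\end{prop}

This applies to $L_1$ too, since $L_1$ is an operator of the same type. The next result is the heart of the proof.

\begin{prop}[Comparison]\label{prop comp}
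Assume (W) and (S). Let $\lambda>0$, $0\le q\in L^\infty_{\rm loc}$, and $0\le V\in C^2(\Rd)$, where $V(x)\to\infty$ as $|x|\to\infty$ and $L_1^*V\le(\lambda+q)V$ a.e. If $f\in L^\infty$, $g\in L^1_{\rm loc}$, $L_1^*f=g$ weakly, and $g\ge(\lambda+q)f$, then $f\le0$ a.e.
\end{prop}

\begin{prop}[Feynman-Kac formula]\label{prop FK}
Assume (A1), (W), and $\Lambda_1=0$. Let $\lambda>0$, let $q\ge0$ be locally bounded, and let $\varphi$ be bounded. Then
\[
U^q\varphi(x):=\E_x\int_0^\tau\exp\Big(-\lambda t-\int_0^tq(Y_s)\,ds\Big)\varphi(Y_t)\,dt
\]
satisfies $L^*U^q\varphi=(\lambda+q)U^q\varphi-\varphi$ weakly.
\end{prop}

These propositions are proved in Sections \ref{sec L1}--\ref{sec FK}. We now reduce generation to a uniqueness statement.

\begin{lem}\label{lem red}
Assume (W) and let $\lambda>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\overline L$ generates a strongly continuous semigroup on $L^1$;
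\item[(ii)] $\overline{L_1}$ generates a strongly continuous semigroup on $L^1$;
\item[(iii)] $f=0$ is the only $f\in L^\infty$ such that $L_1^*f=\lambda f$ weakly.
\end{itemize}
In this case both semigroups consist of positive, integral preserving contractions.
\end{lem}

\begin{proof}
The operators $L$ and $L_1$ are densely defined and dissipative, hence closable, and $\overline L=\overline{L_1}+J_1$. Bounded perturbations of generators are generators \cite[Theorem III.1.3]{EN}, so (i) and (ii) are equivalent.

By the Lumer-Phillips theorem \cite[Theorem II.3.15]{EN}, the closure of a densely defined dissipative operator $A$ generates a contraction semigroup if and only if $\lambda-A$ has dense range for one, equivalently every, $\lambda>0$. If $\overline A$ generates any strongly continuous semigroup, the range is dense for large $\lambda$. Together with the Hahn-Banach theorem, this gives contractivity and the equivalence of (ii) and (iii).

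The first inequality of Proposition \ref{prop diss} extends to the closure. It shows that the resolvents, and hence the semigroups, are positive. Integrals are preserved because $\int Lu=\int L_1u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sob}]
Take $\lambda$ from (V). Proposition \ref{prop comp} with $q=0$, applied to $\pm f$, gives (iii) of Lemma \ref{lem red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
In Steps 1 and 2 we assume $\Lambda_1=0$, so that $L=L_1$.

\smallskip\noindent 1.\quad Suppose that $\overline L$ generates $P_t$. For bounded $\varphi$, Proposition \ref{prop FK} gives
\[
\int h\,U^0\varphi=\int\varphi\,(\lambda-\overline L)^{-1}h
\]
for $h\in(\lambda-L)C_c^\infty$, and by density for all $h\in L^1$. With $\varphi=1$ we get $\lambda U^01=1$ a.e. Since $\lambda U^01(x)=1-\E_xe^{-\lambda\tau}$, this is \eqref{nonexp}. For $\varphi\in C_b(\Rd)$, uniqueness of Laplace transforms and right continuity in $t$ then give $\int h(x)\,\E_x\varphi(Y_t)\,dx=\int\varphi\,P_th$. This identifies the density of $Y_t$.

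\smallskip\noindent 2.\quad Suppose that \eqref{nonexp} holds, and let $L^*f=\lambda f$ weakly with $\norm f_\infty\le1$. Fix $M>0$ and put $V=C_M+|x|^2$. The function $L^*V$ is locally bounded and does not depend on $C_M$. We can therefore choose $C_M\ge1$ such that $L^*V\le\lambda V$ for $|x|\le M$. Then
\[
q:=\big(L^*V/V-\lambda\big)^+
\]
is locally bounded and vanishes for $|x|\le M$, and $L^*V\le(\lambda+q)V$. By Proposition \ref{prop FK}, $v:=1-\lambda U^q1$ satisfies $L^*v=(\lambda+q)v-q$ weakly. Hence
\[
L^*(f-v)=(\lambda+q)(f-v)+q(1-f)\ge(\lambda+q)(f-v).
\]
By Proposition \ref{prop comp}, for a.e.\ $x$,
\[
f(x)\le v(x)\le1-\lambda\,\E_x\int_0^{\tau_M}e^{-\lambda t}dt=\E_xe^{-\lambda\tau_M}.
\]
Letting $M\to\infty$ we find $f\le0$. The same holds for $-f$, so $\overline L$ generates by Lemma \ref{lem red}.

\smallskip\noindent 3.\quad Now let $\Lambda_1>0$. Let $Y^1$ solve \eqref{sde} without the last term, and let $\tau^1$ be its explosion time. The jumps with $|z|\ge1$ arrive at rate $\Lambda_1$, independently of the remaining noise, and $Y=Y^1$ before the first of them. Thus $\PP_x(\tau\le t)\ge e^{-\Lambda_1t}\,\PP_x(\tau^1\le t)$. If \eqref{nonexp} holds, it follows from Step 2 and Lemma \ref{lem red} that $\overline L$ generates.

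Conversely, let $\overline L$ generate $P_t$. Then $\overline{L_1}$ generates a semigroup $P^1_t$, and Step 1 applies to $Y^1$. Since $\overline L=\overline{L_1}-\Lambda_1+Q_1$, the Dyson-Phillips series \cite[Theorem III.1.10]{EN} reads
\[
P_tu_0=e^{-\Lambda_1t}\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}P^1_{t-t_k}Q_1P^1_{t_k-t_{k-1}}\cdots Q_1P^1_{t_1}u_0\,dt_1\cdots dt_k.
\]
Let $Y_0$ have density $u_0$, and condition on the times $t_1<\dots<t_k$ of the large jumps in $[0,t]$. Between these times there is no explosion and the density evolves by $P^1$, by Step 1. At each of them it is transformed by $\Lambda_1^{-1}Q_1$, by Proposition \ref{prop J}. Averaging over the jump times shows that $\tau>t$ a.s.\ and that the series is the density of $Y_t$. Taking $u_0>0$ everywhere gives \eqref{nonexp}.
\end{proof}

\section{Operators in $L^1$ -- proofs of Theorem \ref{thm W} and Proposition \ref{prop J}}\label{sec L1}

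\subsection{Condition (N) and the large jumps}

\begin{proof}[Proof of Theorem \ref{thm W}(a)]
Let $O,O'$ be open balls with disjoint closures, and let $0\le u\in C_c^\infty(O)$. For $\varphi\in C_c^\infty(O')$, \eqref{dual} becomes
\[
\int\varphi\,Lu=\iint u(x)\varphi(x+p(x,z))\,\nu(dz)\,dx.
\]
So on $O'$, the image of $u\,dx\otimes\nu$ under $(x,z)\mapsto x+p(x,z)$ has density $Lu$. As $u$ is arbitrary, the set $\{x\in O,\ x+p(x,z)\in E\cap O'\}$ is $dx\otimes\nu$-null when $E$ is Lebesgue null. Countably many such sets cover $\{x+p\in E,\ p\ne0\}$. The remaining set $\{x\in E,\ p=0\}$ is null because $\nu$ is $\sigma$-finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop J}]
The image measure has total variation at most $\Lambda_r\norm u_1$, and by (N) it is absolutely continuous. By its definition, $\int f\,(Q_ru-\Lambda_ru)=\int u\,J_r^*f$ for every bounded Borel function $f$.
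\end{proof}

\subsection{Localization and the small jumps}\label{sec loc}
The following construction is used throughout Sections \ref{sec L1}--\ref{sec energy}. Fix $R>0$ and $\chi\in C_c^\infty(B_{R+3})$ with $\chi=1$ on $B_{R+2}$. By (A2) there is $K$ such that $\hat p:=\chi p$ satisfies
\begin{equation}\label{phat}
\norm{\hat p(\cdot,z)}_\infty\le K|z|,\qquad\Lip\hat p(\cdot,z)\le K|z|\qquad\text{for }|z|<1.
\end{equation}
Fix $r\in(0,1)$ with $Kr\le\frac12$. Let $G^*$ be the operator $L_r^*$ with $b_r,\sigma,p$ replaced by $\hat b:=\chi b_r$, $\hat\sigma:=\chi\sigma$, and $\hat p$. Then $G^*\varphi=L_r^*\varphi$ on $B_{R+2}$, so the dual operator satisfies
\[
Gu=L_ru\qquad\text{for }u\in C_c^\infty(B_{R+2}).
\]
For $|z|<r$ and $t\in[0,1]$, the map $\phi_{z,t}(x):=x+t\hat p(x,z)$ is a bi-Lipschitz bijection of $\Rd$. It moves points by at most $\frac12$, it is the identity outside $B_{R+3}$, and its Jacobian lies in $[2^{-d},2^d]$. Put $\phi_z:=\phi_{z,1}$ and $m_z:=\det D\phi_z^{-1}$. Expanding the determinant, we have, uniformly for a.e.\ $x$,
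\begin{equation}\label{det}
\det D\phi_z=1+\dv\hat p+O(|z|^2),\qquad m_z=1-(\dv\hat p)\circ\phi_z^{-1}+O(|z|^2).
\end{equation}
Writing $h\circ\phi_z-h=\int_0^1\hat p\cdot(Dh)\circ\phi_{z,t}\,dt$ and changing variables, we get
\begin{equation}\label{shift}
\norm{h\circ\phi_z-h}_{L^s(B_{R'})}\le C|z|\,\norm{Dh}_{L^s(B_{R'+1})}
\end{equation}
for $s\in\{1,2\}$, $R'>0$, and $h\in W^{1,s}(B_{R'+1})$.

\begin{proof}[Proof of Theorem \ref{thm W}(b)]
Let $u\in C_c^\infty(B_R)$. By Proposition \ref{prop J} it suffices to show $Gu\in L^1$. The local part $\frac12\sum\partial_i\partial_j(a_{ij}u)-\dv(b_ru)$ is in $L^1$ by (R), since $a,b_r\in W^{1,1}_{\rm loc}$. The non-local part is $\int_{|z|<r}I_zu\,\nu(dz)$, where
\[
I_zu:=m_z\,u\circ\phi_z^{-1}-u+\dv(u\hat p)
\]
is supported in $B_{R+1}$. Clearly $\norm{I_zu}_1\le C|z|$, which settles the first alternative in (R). For the second, note that $\phi_z^{-1}(x)=x-\hat p(x,z)+O(|z|^2)$. Taylor's formula and \eqref{det} give
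\[
I_zu=u\,\big[\dv\hat p-(\dv\hat p)\circ\phi_z^{-1}\big]+O(|z|^2).
\]
After a change of variables, \eqref{shift} with $s=1$, $R'=R+1$, and $h=\dv p(\cdot,z)$ yields $\norm{I_zu}_1\le C|z|^2$.
\end{proof}

\section{Dissipative operators -- proofs of Propositions \ref{prop diss} and \ref{prop comp}}\label{sec diss}

\subsection{Dissipativity of $L$}

\begin{proof}[Proof of Proposition \ref{prop diss}]
Let $\gamma$ be smooth and non-decreasing, with $\gamma=0$ on $(-\infty,0]$ and $\gamma=1$ on $[\delta,\infty)$. Put $\Psi(s):=\int_0^st\gamma'(t)\,dt\in[0,\delta]$. For each $s_0$, the function $\Psi-s_0\gamma$ has derivative $(s-s_0)\gamma'(s)$, so it has a global minimum at $s_0$. Hence $\Psi(u)-u(x)\gamma(u)$ has a global minimum at the point $x$, and \eqref{Lstar} gives
\[
u\,L^*[\gamma(u)]\le L^*[\Psi(u)].
\]
Multiply by a function $0\le\psi\in C_c^\infty$ which equals $1$ on $\supp u$, and integrate:
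\[
\int\gamma(u)\,Lu\le\int\Psi(u)\,L\psi\le\delta\norm{L\psi}_1.
\]
As $\delta\to0$ we get $\int_{\{u>0\}}Lu\le0$, which implies the first inequality. Adding the same inequality for $-u$ gives the second.
\end{proof}

\subsection{A one-sided bound in $L^2$}
With the notation of Section \ref{sec loc}, define for smooth $h$
\begin{equation}\label{Gamma}
\Gamma(h):=G^*(h^2)-2hG^*h=|\hat\sigma^TDh|^2+\int_{|z|<r}(h\circ\phi_z-h)^2\,\nu(dz).
\end{equation}

\begin{lem}\label{lem semi}
Assume (S). There is $C_0\ge0$ such that $\int hG^*h\le C_0\int h^2$ for all $h\in C_c^\infty(B_R)$.
\end{lem}

\begin{proof}
We estimate $\int[G^*(h^2)-\Gamma(h)]$. Up to the term $\int h^2\dv(b-b_r)\le C\int h^2$, the local part contributes
\begin{equation}\label{locpart}
\langle\kappa_1,h^2\rangle-\sum_j\int(\sigma_j\cdot Dh)^2=\int\kappa_2h^2-\sum_j\int(\sigma_j\cdot Dh+h\dv\sigma_j)^2.
\end{equation}
The equality comes from the identity
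\begin{equation}\label{null}
\sum_{i,k}\partial_i\partial_k(\xi_i\xi_k)=2\dv(\xi\dv\xi)+\tr\big((D\xi)^2\big)-(\dv\xi)^2,
\end{equation}
with $\xi=\sigma_j$. It is elementary for smooth vector fields $\xi$ and extends to $W^{1,2}_{\rm loc}$ by approximation. By (S), \eqref{locpart} is at most $C\int h^2$.

For the jumps, fix $|z|<r$. We use $\int h^2=\int(h^2\circ\phi_z)\det D\phi_z$, then \eqref{det}, and then Young's inequality:
\begin{align*}
\int\big[h^2\circ\phi_z-h^2-\hat p\cdot D(h^2)\big]
&=\int\big[(h^2\circ\phi_z)(1-\det D\phi_z)+h^2\dv\hat p\big]\\
&\le-\int(h\circ\phi_z-h)(h\circ\phi_z+h)\dv\hat p+C|z|^2\norm h_2^2\\
&\le\norm{h\circ\phi_z-h}_2^2+C|z|^2\norm h_2^2.
\end{align*}
After integration in $z$, the first term on the right cancels the jump part of $\int\Gamma(h)$.
\end{proof}

\subsection{The comparison principle}
We need the following result, which is proved in Section \ref{sec energy}.

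\begin{prop}\label{prop moll}
Assume (W). Let $f\in L^\infty(\Rd)$ and $g\in L^1(B_R)$ satisfy
\begin{equation}\label{Geq}
\int f\,Gu=\int gu\qquad\text{for all }u\in C_c^\infty(B_R).
\end{equation}
Then for all $\zeta,\psi\in C_c^\infty(B_R)$ and $\gamma\in C^\infty(\R)$,
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{\eps\to0}\int\zeta^2\,\Gamma(f_\eps)<\infty$,
\item[(b)] $\displaystyle\lim_{\eps\to0}\int\psi\,\gamma(f_\eps)\,G^*f_\eps=\int\psi\,\gamma(f)\,g$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop comp}]
Suppose the conclusion fails. For small $\delta>0$, the function $w:=f-\delta V$ then has $M:=\esssup w\in(0,\infty)$. Choose $R>1$ with $w\le0$ a.e.\ outside $B_{R-1}$, and localize as in Section \ref{sec loc}. For $u\in C_c^\infty(B_R)$ we have $Gu=L_1u-(J_r-J_1)u$. Hence $\int w\,Gu=\int\tilde gu$, where
\[
\tilde g:=g-\delta L_1^*V-\int_{r\le|z|<1}[w(x+p(x,z))-w(x)]\,\nu(dz)\in L^1(B_R).
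\]
By (N), $w(x+p(x,z))\le M$ for a.e.\ $(x,z)$. So for $0<k<M$,
\begin{equation}\label{lower}
\tilde g\ge(\lambda+q)w-\Lambda_r(M-w)\ge\lambda k-\Lambda_r(M-k)\qquad\text{a.e. on }\{w>k\}.
\end{equation}
Since $Gu$ is supported in $B_{R+1}$ and has integral zero, the bounded function $\tilde f:=w1_{B_{R+1}}-k$ satisfies \eqref{Geq} with right hand side $\tilde g$.

Let $\beta$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put $\gamma:=\beta\beta'$, so that $\beta(s)^2\le s\gamma(s)$. For $\eps<\frac12$ the function $h:=\beta(\tilde f_\eps)\ge0$ is supported in $B_{R-1/2}$, and convexity gives $\beta'(\tilde f_\eps)G^*\tilde f_\eps\le G^*h$. By Lemma \ref{lem semi},
\[
\int\gamma(\tilde f_\eps)\,G^*\tilde f_\eps\le\int hG^*h\le C_0\int\beta(\tilde f_\eps)^2.
\]
Let $\eps\to0$ and use Proposition \ref{prop moll}(b) with $\psi=1$ on $B_{R-1/2}$:
\[
\int\gamma(\tilde f)\,\tilde g\le C_0\int\beta(\tilde f)^2\le C_0(M-k)\int\gamma(\tilde f).
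\]
Up to a null set, $\gamma(\tilde f)$ is positive on $\{w>k\}$, which has positive measure, and zero elsewhere. Therefore \eqref{lower} gives $\lambda k\le(C_0+\Lambda_r)(M-k)$. The constants do not depend on $k$, and $k\uparrow M$ yields a contradiction.
\end{proof}

\section{Energy regularity -- proofs of Proposition \ref{prop moll} and Theorem \ref{thm energy}}\label{sec energy}

In this section we assume (W) and use the setting of Section \ref{sec loc}. We take $0<\eps\le1$, and constants $C$ never depend on $\eps$.

\subsection{A common calculus for diffusion and jumps}
Let $Z$ be the disjoint union of $\{1,\dots,n\}$ and $\{|z|<r\}$. Let $\mu$ be the counting measure on the first part and $\nu$ on the second. For $j\in\{1,\dots,n\}$ and $|z|<r$, define
\begin{align*}
X_jh&:=\hat\sigma_j\cdot Dh,&T_jh&:=h,&\theta_j&:=\dv\hat\sigma_j,\\
X_zh&:=h\circ\phi_z-h,&T_zh&:=h\circ\phi_z,&\theta_z&:=1-m_z.
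\end{align*}
We suppress the index $\alpha\in Z$. On a function $F(x,\alpha)$, the operators $X$ and $T$ and mollification act in $x$ for each fixed $\alpha$. In expressions such as $Xf_\eps$ or $T(\theta f)_\eps$, mollification is done first. Functions of $x$ alone are regarded as constant in $\alpha$.

Let $\HH:=L^2(\Rd\times Z,dx\otimes\mu)$, with inner product $(\cdot,\cdot)$ and norm $\norm\cdot$. Let $\HH^1$ be the subspace where $\norm F_{\HH^1}:=\norm F+\norm{DF}$ is finite. Then $\theta\in\HH$, $T$ is bounded on $\HH$, and $Xv\in\HH$ for $v\in C_b^\infty(\Rd)$. Since $XF$ vanishes outside $B_{R+3}$, \eqref{shift} and the Cauchy-Schwarz inequality give $\iint|XF|\,dx\,d\mu\le C\norm{DF}$.

We have the product rules
\begin{equation}\label{prod}
X(uv)=uXv+(Tv)Xu,\qquad G^*(uv)=uG^*v+vG^*u+\int_ZXu\,Xv\,d\mu.
\end{equation}
Also $\int Xh\,dx=-\int\theta h\,dx$ for each $\alpha$. So if one of $u,v$ is in $W^{1,2}(\Rd)$ and the other in $C_b^\infty(\Rd)$, then
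\begin{equation}\label{ibp}
\int uXv\,dx=-\int(Tv)Xu\,dx-\int\theta uv\,dx.
\end{equation}
Take $\chi_0\in C_c^\infty(B_{R+2})$ equal to $1$ on $B_{R+1}$ and put $c:=G\chi_0$. By (W), $c\in L^1$. For $\varphi\in C_c^\infty(B_R)$ the function $G^*\varphi$ is supported in $B_{R+1}$, and hence
\begin{equation}\label{cdef}
\int G^*\varphi=\int c\varphi.
\end{equation}

Two pairings will be used. For $f\in L^\infty$ and $F\in\HH^1$, put
\begin{equation}\label{pair}
\begin{gathered}
\langle Xf,F\rangle:=-\iint\big[(Tf)XF+\theta fF\big]dx\,d\mu,\\
\text{so that}\qquad|\langle Xf,F\rangle|\le C\norm f_\infty\norm F_{\HH^1}.
\end{gathered}
\end{equation}
This is continuous under bounded convergence in $f$, and by \eqref{ibp} it equals $(Xf,F)$ when $f\in C_b^\infty$. For $v\in C_b^\infty$ and $F\in\HH^1$, put $[v,F]:=\iint vXF\,dx\,d\mu$. By \eqref{ibp},
\begin{equation}\label{bracket}
|[v,F]|\le C\big(\norm{Xv}+\norm v_\infty\big)\norm F.
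\end{equation}

\subsection{Commutators}
Write $\Delta h:=h(x)-h(y)$ for the increment of a coefficient, and define the kernels
\begin{align*}
k_\eps(x,y,j)&:=\Delta\hat\sigma_j\cdot D\rho_\eps(x-y),\\
k_\eps(x,y,z)&:=\rho_\eps(x-y+\Delta\hat p)-\rho_\eps(x-y),\\
s_\eps(x,y)&:=\Delta\hat b\cdot D\rho_\eps(x-y)+\frac12\sum_j\Delta\hat\sigma_j^T\,D^2\rho_\eps(x-y)\,\Delta\hat\sigma_j\\
&\qquad+\int_{|z|<r}\big[k_\eps(x,y,z)-\Delta\hat p\cdot D\rho_\eps(x-y)\big]\nu(dz).
\end{align*}
Since $|\Delta\hat p|\le\frac12|x-y|$, they vanish for $|x-y|\ge2\eps$. Since $\rho$ is even, $k_\eps$ is symmetric in $(x,y)$. Put
\[
K_\eps v(x,\alpha):=\int k_\eps(x,y,\alpha)v(y,\alpha)\,dy,\qquad S_\eps v(x):=\int s_\eps(x,y)v(y)\,dy.
\]

\begin{lem}\label{lem ker}
{\bf(a)} Let $\zeta\in C_c^\infty(\Rd)$ and let $v$ be bounded. In the terms with $K_\eps$, $v$ may depend on $\alpha$. Then
\begin{gather*}
\norm{S_\eps v}_1+\norm{K_\eps v}+\eps\norm{DK_\eps v}\le C\norm v_\infty,\\
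\norm{K_\eps(\zeta v)-\zeta K_\eps v}_{\HH^1}\le C_\zeta\norm v_\infty.
\end{gather*}

{\bf(b)} If the functions $v^\eps,\tilde v^\eps$ on $\Rd$ converge boundedly to the same limit, then
\[
\norm{S_\eps v^\eps-\tilde v^\eps S_\eps1}_1\to0\qquad\text{and}\qquad\norm{K_\eps v^\eps-\tilde v^\eps K_\eps1}\to0.
\]
\end{lem}

\begin{proof}
Put $H:=|D\hat b|+|D\hat\sigma|^2+1_{B_{R+5}}\in L^1$ and
\[
H^\eps(x,w):=H(x)+\int_0^1H(x-t\eps w)\,dt.
\]
In $L^1(\Rd\times B_2)$, the functions $H^\eps$ have constant norm and converge to $2H$. We claim that for a.e.\ $(x,w)\in\Rd\times B_2$, with $y=x-\eps w$,
\begin{equation}\label{kerbound}
\eps^d|s_\eps(x,y)|+\eps^{2d}\int_Z\big(|k_\eps|^2+\eps^2|D_xk_\eps|^2\big)(x,y,\alpha)\,d\mu\le CH^\eps(x,w).
\end{equation}
For the local terms this follows from $|D^i\rho_\eps|\le C\eps^{-d-i}$, $|\Delta\hat b|\le C\eps H^\eps$, and $|\Delta\hat\sigma|^2\le C\eps^2H^\eps$. The jump terms vanish unless $x\in B_{R+5}$. For them we have $|\Delta\hat p|\le2K|z|\eps$ and
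\[
D_xk_\eps(x,y,z)=\big(1_d+D\hat p(x,z)\big)^TD\rho_\eps(x-y+\Delta\hat p)-D\rho_\eps(x-y).
\]
By Taylor's formula, $|k_\eps|+\eps|D_xk_\eps|\le C|z|\eps^{-d}$, and the integrand in $s_\eps$ is bounded by $C|z|^2\eps^{-d}$. This proves \eqref{kerbound}.

The first estimate in (a) follows from \eqref{kerbound} by the substitution $y=x-\eps w$ and the Cauchy-Schwarz inequality in $w$. The second follows in the same way. Indeed, its kernel $(\zeta(y)-\zeta(x))k_\eps$ and the $x$-gradient of this kernel are bounded by $C_\zeta(|k_\eps|+\eps|D_xk_\eps|)$.

For (b), let $e^\eps(x,w):=|v^\eps(x-\eps w)-\tilde v^\eps(x)|$. These functions are uniformly bounded and tend to zero locally in measure on $\Rd\times B_2$. The first norm in (b) is at most $C\iint H^\eps e^\eps$, and the square of the second is at most $C\iint H^\eps(e^\eps)^2$. Both tend to zero since $H^\eps$ converges in $L^1$.
\end{proof}

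\begin{lem}\label{lem comm}
Let $f\in L^\infty(\Rd)$.

{\bf(a)} For $F\in\HH$,
\begin{equation}\label{comm1}
\langle Xf,F_\eps\rangle=\big(Xf_\eps-K_\eps Tf-T(\theta f)_\eps,\,F\big).
\end{equation}
In particular, $f=1$ gives $K_\eps1=-T\theta_\eps$.

{\bf(b)} For $v\in C_c^\infty(B_R)$ and $\eps<\dist(\supp v,\partial B_R)$,
\begin{equation}\label{comm2}
\int v\,G^*f_\eps-\int f\,Gv_\eps=\int v\big(S_\eps f-(cf)_\eps\big)+\langle Xf,K_\eps v\rangle+[v,(\theta f)_\eps].
\end{equation}
\end{lem}

\begin{proof}
For fixed $\eps$, every term is continuous under bounded convergence in $f$, by dominated convergence and \eqref{bracket}. So we may assume $f\in C_b^\infty$.

(a) We must show $Xf_\eps-(Xf)_\eps=K_\eps Tf+T(\theta f)_\eps$. For $\alpha=j$ this is an integration by parts in $(\hat\sigma_j\cdot Df)_\eps$. For $\alpha=z$ we have $k_\eps=\rho_\eps(\phi_z(x)-\phi_z(y))-\rho_\eps(x-y)$, and a change of variables gives $K_\eps Tf=T(m_zf)_\eps-(Tf)_\eps$. Adding $T((1-m_z)f)_\eps$ gives $Tf_\eps-(Tf)_\eps$, as required.

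(b) Regard $\varrho:=\rho_\eps(x-y)$ as a function of two variables, and let subscripts $x,y$ show in which variable an operator acts. Then
\begin{equation}\label{coupling}
G_x^*\varrho+G_y^*\varrho+\int_ZX_yX_x\varrho\,d\mu=s_\eps,\qquad X_y\varrho+T_yX_x\varrho=k_\eps.
\end{equation}
For the local terms, this follows from $D_y\varrho=-D_x\varrho$. For the jumps we use in addition that $X=T-1$, so that
\[
X_x+X_y+X_yX_x=T_xT_y-1=X_y+T_yX_x.
\]

Let $x\in\supp v$. We apply \eqref{cdef} to $y\mapsto f(y)\varrho$ and expand by \eqref{prod}:
\[
(cf)_\eps=(G^*f)_\eps+\int f\,G_y^*\varrho\,dy+\iint Xf\,X_y\varrho\,dy\,d\mu.
\]
Since $G^*f_\eps=\int f\,G_x^*\varrho\,dy$, the first identity in \eqref{coupling} gives
\[
G^*f_\eps-(G^*f)_\eps=S_\eps f-(cf)_\eps+\iint\big[Xf\,X_y\varrho-f\,X_yX_x\varrho\big]dy\,d\mu.
\]
By \eqref{ibp} in the variable $y$,
\[
-\int f\,X_yX_x\varrho\,dy=\int Xf\;T_yX_x\varrho\,dy+X(\theta f)_\eps(x).
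\]
With the second identity in \eqref{coupling}, we arrive at
\[
G^*f_\eps-(G^*f)_\eps=S_\eps f-(cf)_\eps+\iint k_\eps\,Xf\,dy\,d\mu+\int_ZX(\theta f)_\eps\,d\mu.
\]
Multiply by $v(x)$, integrate, and use the symmetry of $k_\eps$.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Proposition \ref{prop moll}(a)]
We may assume $|\zeta|\le1$. Fix $\bar\eps\in(0,1)$ less than $\dist(\supp\zeta,\partial B_R)$. For $\eps\le\bar\eps$ put
\[
E(\eps):=\norm{\zeta Xf_\eps}=\Big(\int\zeta^2\,\Gamma(f_\eps)\Big)^{1/2}.
\]
Constants may now depend on $f$, $g$, and $\zeta$.

\smallskip
\emph{Step I. A rough bound.}
Let $v:=\zeta^2f_\eps$. By \eqref{Gamma},
\[
E(\eps)^2=\int f_\eps^2\,G(\zeta^2)-2\int v\,G^*f_\eps.
\]
The first integral is bounded, by (W). We expand the second by \eqref{comm2}. The terms $\int fGv_\eps=\int gv_\eps$ and $\int v(S_\eps f-(cf)_\eps)$ are bounded. By \eqref{prod}, $\norm{Xv}\le E(\eps)+C$, so \eqref{bracket} gives $|[v,(\theta f)_\eps]|\le C(1+E(\eps))$. For the remaining term, put $F:=K_\eps(\zeta f_\eps)$. By Lemma \ref{lem ker}(a),
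\begin{equation}\label{Fbound}
\norm F+\eps\norm{DF}\le C\qquad\text{and}\qquad\norm{K_\eps v-\zeta F}_{\HH^1}\le C.
\end{equation}
From \eqref{pair} and Young's inequality we conclude that
\begin{equation}\label{E1}
E(\eps)^2\le C+C|\langle Xf,\zeta F\rangle|.
\end{equation}
Using \eqref{pair} and \eqref{Fbound} once more, we get
\begin{equation}\label{rough}
E(\eps)\le C\eps^{-1/2}.
\end{equation}

\emph{Step II. A bound in terms of finer scales.}
We claim that
\begin{equation}\label{smoothpair}
|\langle Xf,\zeta\Phi_\delta\rangle|\le\big(E(\delta)+C\big)\norm\Phi\qquad\text{for }\Phi\in\HH,\ 0<\delta\le\bar\eps.
\end{equation}
The kernel $(\zeta(x)-\zeta(y))\rho_\delta(x-y)$ and its $x$-gradient are bounded by $C\delta^{-d}1_{|x-y|\le\delta}$. Hence $\norm{\zeta\Phi_\delta-(\zeta\Phi)_\delta}_{\HH^1}\le C\norm\Phi$, and by \eqref{pair} it suffices to estimate $\langle Xf,(\zeta\Phi)_\delta\rangle$. By \eqref{comm1} and Lemma \ref{lem ker}(a), this differs from $(\zeta Xf_\delta,\Phi)$ by at most $C\norm\Phi$. The claim follows.

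Let $F$ be as in Step I, $\eps_i:=2^{-i}\eps$, and $\Phi^i:=F_{\eps_{i+1}}-F_{\eps_i}$. By \eqref{Fbound}, $\norm{\Phi^i}\le2\eps_i\norm{DF}\le C2^{-i}$. Mollifications commute, and $(F_{\eps_i})_{\eps_i}\to F$ in $\HH^1$. So the following series telescopes and converges in $\HH^1$:
\[
F=(F_\eps)_\eps+\sum_{i\ge0}\big[(\Phi^i)_{\eps_i}+(\Phi^i)_{\eps_{i+1}}\big].
\]
We insert it into \eqref{E1} and apply \eqref{smoothpair} to each term. The result is
\begin{equation}\label{E2}
E(\eps)^2\le C+C\sum_{i\ge0}2^{-i}E(2^{-i}\eps)\qquad\text{for all }\eps\le\bar\eps.
\end{equation}

\emph{Step III. Conclusion.}
For $\eta>0$ put
\[
\omega(\eps):=\min\{1,\eps/\eta\}^{1/2},\qquad M_\eta:=\sup_{0<\eps\le\bar\eps}\omega(\eps)E(\eps).
\]
By \eqref{rough}, $M_\eta<\infty$. Multiply \eqref{E2} by $\omega(\eps)^2$ and use that $\omega(\eps)^2\le\omega(\eps)\le2^{i/2}\omega(2^{-i}\eps)$. This gives
\[
M_\eta^2\le C+CM_\eta\sum_{i\ge0}2^{-i/2},
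\]
with $C$ independent of $\eta$. Thus $M_\eta$ is bounded uniformly in $\eta$. Letting $\eta\to0$, we get $\sup_{\eps\le\bar\eps}E(\eps)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm energy}]
For each $R$, the function $f$ satisfies \eqref{Geq} with right hand side $g-J_r^*f$. By Proposition \ref{prop moll}(a), $\sigma_j\cdot Df_\eps$ is bounded in $L^2_{\rm loc}(B_R)$ as $\eps\to0$, and it converges to $\sigma_j\cdot Df$ in distributions. Moreover, $X_zf_\eps\to X_zf$ a.e., so Fatou's lemma bounds the contribution from $|z|<r$ on compact subsets of $B_R$. The integral over $|z|\ge r$ is at most $4\Lambda_r\norm f_\infty^2$ for a.e.\ $x$, by (N). Since $R$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop moll}(b)]
Put $v^\eps:=\psi\gamma(f_\eps)$ and $v:=\psi\gamma(f)$, so that $v^\eps\to v$ boundedly. We have $|X\gamma(f_\eps)|\le C|Xf_\eps|$. Hence \eqref{prod} and part (a) give $\norm{Xv^\eps}\le C$ for small $\eps$.

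Choose $\zeta\in C_c^\infty(B_R)$ equal to $1$ near $\supp\psi$. By (a), $\zeta Xf_\eps$ is bounded in $\HH$. For $F$ in the dense subspace $\HH^1$ we have $(\zeta Xf_\eps,F)=\langle Xf_\eps,\zeta F\rangle\to\langle Xf,\zeta F\rangle$. Therefore
\begin{equation}\label{weak}
\zeta Xf_\eps\rightharpoonup\Xi\ \text{ in }\HH,\qquad\text{where}\qquad(\Xi,F)=\langle Xf,\zeta F\rangle\ \text{ for }F\in\HH^1.
\end{equation}

We apply \eqref{comm2} to the pair $(f,v^\eps)$ and subtract \eqref{comm2} for the pair $(1,v^\eps f_\eps)$, whose left hand side is zero. By \eqref{prod},
\[
[v^\eps,f_\eps\theta_\eps]=[v^\eps f_\eps,\theta_\eps]+(Xf_\eps,v^\eps T\theta_\eps).
\]
Extending $g$ by zero and using \eqref{Geq}, we obtain
\begin{align*}
\int v^\eps\big(G^*f_\eps-g_\eps\big)
=&\int v^\eps\big(S_\eps f-f_\eps S_\eps1\big)-\int v^\eps\big((cf)_\eps-c_\eps f_\eps\big)\\
&+[v^\eps,(\theta f)_\eps-f_\eps\theta_\eps]+\langle Xf,K_\eps v^\eps\rangle+(Xf_\eps,v^\eps T\theta_\eps).
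\end{align*}
The first term on the right tends to zero by Lemma \ref{lem ker}(b). The second does so because $c\in L^1$. The third does so by \eqref{bracket}, since $(\theta f)_\eps$ and $f_\eps\theta_\eps$ both converge to $\theta f$ in $\HH$.

For small $\eps$, the last two terms equal
\[
(\Xi,K_\eps v^\eps)+(\zeta Xf_\eps,v^\eps T\theta_\eps).
\]
Here $v^\eps T\theta_\eps\to vT\theta$ in $\HH$. By Lemmas \ref{lem ker}(b) and \ref{lem comm}(a), $K_\eps v^\eps\to-vT\theta$ in $\HH$. So by \eqref{weak}, the sum tends to zero. Finally, $\int v^\eps g_\eps\to\int vg$.
\end{proof}

\section{Feynman-Kac functionals -- proof of Proposition \ref{prop FK}}\label{sec FK}

Here $\nu$ is concentrated on $\{|z|<1\}$. We use the classical theorem on Kolmogorov's backward equation, see \cite[Part II, Chapter 2]{GS} or \cite{Kunita}. Suppose that $b,\sigma\in C_b^\infty$, that $p$ is smooth in $x$ with $|D^ip(x,z)|\le C_i|z|$ for all $i\ge0$, and that $\varphi\in C_c^\infty$. Then $v(t,x)=\E_x\varphi(Y_t)$ has two $x$-derivatives which are continuous and bounded on bounded time intervals, and $\partial_tv=L^*v$.

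\begin{lem}\label{lem back}
Assume (A1), and that $b,\sigma,p$ vanish for $x$ outside a ball. Let $u\in C_c^\infty(\Rd)$ be such that $Lu\in L^1$. Then for bounded $\varphi$, the function $\Pi_t\varphi(x):=\E_x\varphi(Y_t)$ satisfies
\begin{equation}\label{back}
\int u\,(\Pi_t\varphi-\varphi)\,dx=\int_0^t\int(\Pi_s\varphi)\,Lu\,dx\,ds.
\end{equation}
\end{lem}

\begin{proof}
Both sides are integrals of $\varphi$ against finite signed measures, so we may take $\varphi\in C_c^\infty$. The bounds \eqref{phat} hold for $p$, with some $K$.

\smallskip\noindent 1.\quad For bounded Lipschitz $v$, put
\begin{align*}
e_z(v)&:=\int u(x)\big[v(x+p(x,z))-v(x)-p(x,z)\cdot Dv(x)\big]dx,\\
\mathcal E(v)&:=\int\big(ub-\tfrac12\dv(au)\big)\cdot Dv\,dx+\int e_z(v)\,\nu(dz).
\end{align*}
We claim that $|e_z(v)|\le C|z|^2\Lip v$, with $C$ depending only on $d$, $u$, and $K$. For $K|z|>\frac12$ this is clear. For $K|z|\le\frac12$ and smooth $v$, a change of variables with $\phi_{z,t}=x+tp$ gives
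\[
e_z(v)=\int_0^1\int(Dv)\circ\phi_{z,t}\cdot\big[up-\big((up)\circ\phi_{z,t}\big)\det D\phi_{z,t}\big]dx\,dt.
\]
The bracket is $O(|z|^2)$ and is supported within distance $\frac12$ of $\supp u$. This proves the claim for smooth $v$, and the general case follows by mollification.

Let $\mathcal E^\eps$ be the same functional for the coefficients $b_\eps,\sigma_\eps,p_\eps$, mollified in $x$. The claim holds for them with the same constant, and $\dv(\sigma_\eps\sigma_\eps^Tu)\to\dv(au)$ in $L^1$. Suppose that $v^\eps\to v$ uniformly, with bounded Lipschitz constants. Then $Dv^\eps\to Dv$ weakly-$*$ in $L^\infty$, and dominated convergence in $z$ gives
\begin{equation}\label{Econv}
\mathcal E(v^\eps)\to\mathcal E(v)\qquad\text{and}\qquad\mathcal E^\eps(v^\eps)\to\mathcal E(v).
\end{equation}
For $v\in C_b^2$ we have $\mathcal E(v)=\int uL^*v=\int vLu$. By \eqref{Econv}, $\mathcal E(v)=\int vLu$ for all bounded Lipschitz $v$.

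\smallskip\noindent 2.\quad Let $Y^x$ and $Y^{\eps,x}$ start at $x$ and solve \eqref{sde} with the original and the mollified coefficients. Note that $|p_\eps-p|\le K\eps|z|$. It\^o's formula and Gronwall's inequality give
\[
\E|Y_t^{\eps,x}-Y_t^{\eps,y}|^2\le e^{Ct}|x-y|^2,\qquad\E|Y_t^{\eps,x}-Y_t^x|^2\le Ce^{Ct}\eps^2.
\]
Thus $v^\eps(t,x):=\E\varphi(Y_t^{\eps,x})$ converges to $\Pi_t\varphi$ uniformly in $x$, with Lipschitz constants bounded locally uniformly in $t$. By the backward equation,
\[
\int u\,(v^\eps(t)-\varphi)=\int_0^t\mathcal E^\eps(v^\eps(s))\,ds.
\]
Now \eqref{back} follows from Step 1 and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop FK}]
Fix $u\in C_c^\infty$ and $M$ with $\supp u\subset B_M$. Multiply $b,\sigma,p$ by a test function equal to $1$ on $B_{M+1}$. This changes neither $Lu$ nor the solution up to time $\tau_M$. Let $\tilde Y$ be the new solution, which does not explode, and let $\tilde U^q$ be the corresponding operators. The Laplace transform of \eqref{back} is
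\[
\int(\tilde U^0\varphi)\,(\lambda-L)u=\int\varphi u.
\]
For bounded $q'\ge0$, the Markov property gives the usual resolvent identity $\tilde U^{q'}\varphi=\tilde U^0(\varphi-q'\tilde U^{q'}\varphi)$. We take $q'=q_i:=q1_{|x|\le M}+i1_{|x|>M}$. Since $q_iu=qu$, we get
\begin{equation}\label{FKi}
\int(\tilde U^{q_i}\varphi)\,(\lambda+q-L)u=\int\varphi u.
\end{equation}
The paths are right continuous and $\{|x|>M\}$ is open. So $\tilde Y$ spends positive time in this set during $[0,t]$ exactly when $t>\tau_M$. Hence, as $i\to\infty$,
\[
\tilde U^{q_i}\varphi(x)\to\E_x\int_0^{\tau_M}\exp\Big(-\lambda t-\int_0^tq(Y_s)\,ds\Big)\varphi(Y_t)\,dt.
\]
As $M\to\infty$, the right hand side tends to $U^q\varphi(x)$. All these functions are bounded by $\sup|\varphi|/\lambda$, and $(\lambda+q-L)u\in L^1$. We can therefore pass to both limits in \eqref{FKi}, which completes the proof.
\end{proof}

\end{document}
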